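\documentclass[11pt,reqno,oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\normalfont(\arabic*)},topsep=0pt,itemsep=0pt,leftmargin=*}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ab}{\overline{a}}
\newcommand{\hb}{\overline{h}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
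\newcommand{\sP}{\mathcal P}
\newcommand{\sU}{\mathcal U}
\newcommand{\hash}{\mathbin{\#}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\thick}{thick}
\newcommand{\RHom}{\mathbb R\!\Hom}
\DeclareMathOperator{\rGr}{Gr-\!}
\DeclareMathOperator{\rQgr}{Qgr-\!}
\DeclareMathOperator{\rqgr}{qgr-\!}
\DeclareMathOperator{\rMod}{Mod-\!}
\DeclareMathOperator{\rmod}{mod-\!}

\title[The McKay correspondence for quantum surface singularities]
{A Short Proof of the McKay Correspondence for Type $\mathbb A$ Quantum Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a Type $\mathbb A_n$ quantum Kleinian singularity $B=\kk_q[u,v]^{C_{n+1}}$, Crawford and Sierra attached a graded ring $T$. They proved that $\rqgr T$ resolves $B$ and is derived equivalent to $\kk_q[u,v]\hash C_{n+1}$. We give a short, self-contained proof of both theorems, for every $q$, based on two applications of an elementary cancellation lemma. We also recover the intersection numbers of the exceptional lines, and find that $\rqgr T$ has homological dimension exactly $2$.
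\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $0$, and fix $n\geq1$ and $q\in\kk^\times$. Choose a primitive $(n+1)$th root of unity $\zeta$, and let a generator $g$ of $G=C_{n+1}$ act on the quantum plane
\[
A=\kk_q[u,v]=\frac{\kk\langle u,v\rangle}{\langle vu-quv\rangle}
\]
by $g\cdot u=\zeta u$ and $g\cdot v=\zeta^{-1}v$. The \emph{quantum Kleinian singularity} $B=A^G$ is generated by $x=u^{n+1}$, $y=v^{n+1}$ and $z=uv$. The skew group ring $\Lambda=A\hash G$ has global dimension $2$ and plays the part of an algebraic resolution of $B$. The purpose of this paper is to give an elementary proof of the derived McKay correspondence for $B$.

For $q=1$ the correspondence is due to Kapranov and Vasserot \cite{KV}, who showed that $\Lambda$ is derived equivalent to the minimal resolution of $\operatorname{Spec}B$. That resolution is a GIT quotient of a variety of representations of $\Lambda$, so it is the $\operatorname{Proj}$ of a ring of semi-invariants; see \cite{Wemyss}. Crawford and Sierra \cite{CS} deformed this ring to an $\NN$-graded ring $T$ with $T_0=B$, whose definition we recall in Sections~\ref{RING} and~\ref{GEOM}. Writing $\pi:\rGr T\to\rQgr T$ for the quotient by the torsion modules, one has adjoint functors
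\[
\phi^*=\pi(-\otimes_BT):\rMod B\to\rQgr T,\qquad
\phi_*=\Hom(\pi T,-):\rQgr T\to\rMod B .
\]
The two main theorems of \cite{CS} are the following.

\begin{theorem}\label{ithm:resolution}
{\rm(\cite[Theorem 1.4]{CS})} The category $\rQgr T$ resolves $B$, in the following sense.
\begin{enumerate}
\item \emph{(Theorem~\ref{thm:MV})} It has finite homological dimension.
\item \emph{(Corollary~\ref{cor:proper})} The functor $\phi_*$ and its derived functors send noetherian objects to finitely generated $B$-modules.
\item \emph{(Proposition~\ref{prop:away})} For $f\in\{x,y,z\}$, the functors $\phi^*$ and $\phi_*$ induce mutually inverse equivalences between $\rMod B[f^{-1}]$ and $\rQgr T[f^{-1}]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ithm:derived}
{\rm(\cite[Theorem 1.5]{CS}; Theorem~\ref{thm:tilting})} There is a tilting object $\sM\in\rqgr T$ with endomorphism ring $\Lambda$, and $\RHom(\sM,-):D^b(\rqgr T)\to D^b(\rmod\Lambda)$ is a triangle equivalence.
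\end{theorem}

The proofs in \cite{CS} have several independent ingredients. Finite homological dimension is obtained by constructing a noncommutative ringed space, analysing its injective sheaves and applying a spectral sequence. Properness rests on a presentation of $T$ and an extension of the Artin--Zhang $\chi$ conditions. The computation of $\Ext^*(\sM,\sM)$ uses local cohomology, the rationality of the commutative singularity, reflexive $B$-modules and the noncommutative Auslander theorem.

We need none of these. The category $\rQgr T$ is covered by $n+1$ quantum planes arranged in a row. The charts and the overlaps of neighbours form a zigzag
\[
V_0\to E_1\leftarrow V_1\to\cdots\to E_n\leftarrow V_n,
\]
and in two situations the terms of this zigzag cancel in pairs until only one is left. The first is after localising at any one chart. This gives a Mayer--Vietoris sequence for all $\Ext$ groups, and hence finite homological dimension. The second is in each multidegree of the zigzag computing $\Ext^*(\sM,\sM)$. Here the cancellation shows that the higher $\Ext$ groups vanish, and the surviving terms add up to $\Lambda$. A Koszul argument then shows that $\sM$ generates, and both Theorem~\ref{ithm:derived} and properness follow formally. Only the textbook facts in Section~\ref{STANDARD} are quoted; in particular we do not assume any result of \cite{CS}, nor the case $q=1$.

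The same tools show that $\rqgr T$ has homological dimension exactly $2$, where \cite{CS} gives the bound $4$, and they compute the intersection numbers of the exceptional lines. We do not revisit the results of \cite{CS} on crepancy or on the universal property of the representation ring.

Several ideas below are borrowed. The rings, the charts, the tilting object and the exceptional lines are all those of \cite{CS}. So are the Koszul sequences and the induction in Proposition~\ref{prop:generate}, which go back to the commutative arguments in \cite{VdB,Wemyss}. The closest work in method is that of Kawamata \cite[Section 4]{Kawamata}, on a different deformation whose charts are Weyl algebras. He too keeps only the overlaps of neighbouring charts. He shows that the resulting two-term complex computes $\Ext$ out of a line bundle, and proves a vanishing result like Proposition~\ref{prop:exact} by an induction on leading terms. In our setting the cancellation lemma does both jobs, and it allows an arbitrary first argument in $\Ext$. \v Cech complexes of Ore localisations appear in \cite{VOW}, working one multidegree at a time is standard in toric geometry \cite[Section 3.5]{Fulton}, and the final d\'evissage is Beilinson's \cite{Beilinson}.

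\medskip
\noindent{\bf Organisation of the paper.}
Section~\ref{PRELIM} fixes notation and proves the cancellation lemma. Section~\ref{RING} contains the calculations with monomials. In Section~\ref{GEOM} we pass to $\rQgr T$ and prove parts (1) and (3) of Theorem~\ref{ithm:resolution}. Section~\ref{DERIVED} proves Theorem~\ref{ithm:derived} and deduces part (2). Section~\ref{INT}, which is not needed for either theorem, treats the exceptional lines.

\section{Preliminaries}\label{PRELIM}

\subsection{Conventions}
Modules are right modules. We write $r\doteq r'$ if $r$ is a nonzero scalar multiple of $r'$, and say that $r$ and $r'$ \emph{skew-commute} if $rr'\doteq r'r$. The grading shift is $M\langle m\rangle_i=M_{m+i}$. For an object $X$ of a triangulated category, $\thick(X)$ is the smallest triangulated subcategory which contains $X$ and is closed under summands.

Let $T$ be a noetherian $\NN$-graded algebra. For $M\in\rGr T$, let $\tau M$ be the submodule of elements killed by a power of $T_+=T_{\geq1}$, and call $M$ \emph{torsion} if $\tau M=M$. Then $\rQgr T$ is the quotient of $\rGr T$ by the torsion modules, and $\rqgr T$ is its full subcategory of noetherian objects. Unadorned $\Hom$ and $\Ext$ are taken in $\rQgr T$. By definition,
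\begin{equation}\label{eq:hom}
\Hom(\pi M,\pi N)=\varinjlim_{M/M'\text{ torsion}}\Hom_{\rGr T}(M',N/\tau N).
\end{equation}

\subsection{Standard results}\label{STANDARD}
We use the following facts freely.
\begin{enumerate}
\item An algebra generated by finitely many pairwise skew-commuting elements is noetherian. A quantum plane has global dimension $2$, and its Ore localisations have global dimension at most $2$. The ring $\Lambda$ is noetherian of global dimension $2$. See \cite[1.2.9, 7.4.3, 7.5.3, 7.5.6]{MR}.
\item For $T$ as above, $\rQgr T$ is a locally noetherian Grothendieck category, so it has enough injectives. Its noetherian objects are the $\pi M$ with $M$ finitely generated. See \cite{Gabriel} and \cite[Section 2]{AZ}.
\item The functors $D^b(\rqgr T)\to D^b(\rQgr T)$ and $D^b(\rmod\Lambda)\to D^b(\rMod\Lambda)$ are fully faithful. This holds for the noetherian objects of any locally noetherian Grothendieck category, by the dual of \cite[Theorem 13.2.8]{KS}.
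\end{enumerate}

\subsection{The cancellation lemma}

\begin{defn}
A \emph{zigzag} is a diagram $V_0\to E_1\leftarrow V_1\to\cdots\to E_n\leftarrow V_n$ in an abelian category. Its \emph{differential}
\[
\delta:\bigoplus_{k=0}^nV_k\to\bigoplus_{k=1}^nE_k
\]
has as its $k$th component the map $V_{k-1}\to E_k$ minus the map $V_k\to E_k$. The zigzag \emph{collapses onto} $V_p$ if $V_{k-1}\to E_k$ is an isomorphism for all $k\leq p$, and $V_k\to E_k$ is an isomorphism for all $k>p$.
\end{defn}

\begin{lemma}\label{lem:cancel}
If a zigzag of vector spaces collapses onto $V_p$, then $\delta$ is surjective and the projection $\ker\delta\to V_p$ is bijective.
\end{lemma}

\begin{proof}
Prescribe $\alpha_p\in V_p$ and the value of $\delta(\alpha_0,\dots,\alpha_n)$. The equations in $E_p,E_{p-1},\dots,E_1$ can be solved uniquely for $\alpha_{p-1},\dots,\alpha_0$ in turn, and those in $E_{p+1},\dots,E_n$ for $\alpha_{p+1},\dots,\alpha_n$.
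\end{proof}

\section{The representation ring and its localisations}\label{RING}

\subsection{A normal form}
The \emph{representation ring} $R$ of \cite[Section 4]{CS} has generators $a_i,\ab_i$ for $0\leq i\leq n$, and relations
\[
a_ja_i=a_ia_j,\qquad \ab_j\ab_i=\ab_i\ab_j,\qquad \ab_ja_i=qa_i\ab_j,\qquad a_i\ab_i=a_0\ab_0\qquad(0\leq i,j\leq n).
\]
We call the generators \emph{letters} and their products \emph{words}. Any two words skew-commute. Put
\[
x=a_0\cdots a_n,\qquad y=\ab_0\cdots\ab_n,\qquad z=a_0\ab_0;
\]
Proposition~\ref{prop:Lambda} will identify these with the elements of $B$ of the same names.

The ring $R=\bigoplus_dR^d$ is graded by \emph{multidegree} $d=(d_0,\dots,d_n)\in\ZZ^{n+1}$, where $d_i$ is the number of letters $a_i$ in a word minus the number of letters $\ab_i$. It also has a coarser grading $R=\bigoplus_wR_w$ by \emph{weight}, where
\[
\wt(a_i)=e_{i+1}-e_i=-\wt(\ab_i).
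\]
Here $e_0,\dots,e_n$ is the standard basis of $\ZZ^{n+1}$, with indices read modulo $n+1$. Thus multidegree $d$ has weight $w$ given by $w_i=d_{i-1}-d_i$. The weights form the group $W=\{w\in\ZZ^{n+1}\mid\sum w_i=0\}$, and the multidegrees of a given weight form a coset of $\ZZ\one$, where $\one=(1,\dots,1)$.

For $m\geq0$, write $a_i^{[m]}=a_i^m$ and $a_i^{[-m]}=\ab_i^{\,m}$, and set $a^{[d]}=a_0^{[d_0]}\cdots a_n^{[d_n]}$. Let $D$ be the quantum torus on $a_0,\dots,a_n,z$ in which the $a_i$ commute and $za_i=qa_iz$.

\begin{lemma}\label{lem:normal}\mbox{}
\begin{enumerate}
\item We have $R^d=\kk[z]\,a^{[d]}$, and $R$ embeds in $D$ via $a_i\mapsto a_i$, $\ab_i\mapsto a_i^{-1}z$.
\item Let $t$ be a word which does not contain both $a_i$ and $\ab_i$ for any $i$. Then
\[
R[t^{-1}]^d=\kk[z]\,\mu_0\cdots\mu_n,\qquad\text{where}\quad
\mu_i=\begin{cases}
a_i^{d_i}&\text{if $a_i$ occurs in $t$,}\\
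\ab_i^{\,-d_i}&\text{if $\ab_i$ occurs in $t$,}\\
a_i^{[d_i]}&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $R^d$ is spanned by the words $\prod_ia_i^{b_i}\ab_i^{\,c_i}$ with $b_i-c_i=d_i$, and $a_i^{b_i}\ab_i^{\,c_i}\doteq z^{\min(b_i,c_i)}a_i^{[d_i]}$. So the $z^ca^{[d]}$ span $R$. The given assignment respects the relations, and sends these elements to nonzero multiples of distinct Laurent monomials.

(2) By (1), a word is a normal nonzerodivisor, so its powers form an Ore set. The ring $R[t^{-1}]\subseteq D$ is obtained by inverting the letters of $t$. It is therefore spanned by the same products as in (1), except that the letters of $t$ may have negative exponents. Now use $a_i^{b_i}\ab_i^{\,c_i}\doteq z^{c_i}a_i^{d_i}\doteq z^{b_i}\ab_i^{\,-d_i}$.
\end{proof}

\subsection{Recovering \texorpdfstring{$\Lambda$}{Lambda}}

\begin{lemma}\label{lem:signs}
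If $d$ has weight $e_i-e_j$, then the entries of $d$ are all $\geq0$ or all $\leq0$. Moreover, $d\mapsto\sum_kd_k$ is a bijection from the multidegrees of this weight to the integers congruent to $i-j$ modulo $n+1$.
\end{lemma}

\begin{proof}
Choose $0\leq r\leq n$ with $r\equiv i-j$. The word $a_ja_{j+1}\cdots a_{j+r-1}$ has weight $e_i-e_j$, and its multidegree $d'$ lies in $\{0,1\}^{n+1}$. Hence the multidegrees in question are the $d'+m\one$ with $m\in\ZZ$. Their entries lie in $\{m,m+1\}$ and have sum $r+m(n+1)$.
\end{proof}

Let $A^{(r)}=\{a\in A\mid g\cdot a=\zeta^ra\}$, and let $\rho:R\to A$ be the algebra homomorphism with $\rho(a_i)=u$ and $\rho(\ab_i)=v$.

\begin{proposition}\label{prop:Lambda}
The map $\rho$ restricts to bijections $R_{e_i-e_j}\to A^{(i-j)}$. Consequently $R_0\cong B$, and the matrix ring $(R_{e_i-e_j})_{0\leq i,j\leq n}$ is isomorphic to $\Lambda$.
\end{proposition}

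\begin{proof}
Let $d$ have weight $e_i-e_j$ and sum $\ell$. By Lemma~\ref{lem:signs}, $\rho(z^ca^{[d]})$ equals $(uv)^cu^\ell$ if $\ell\geq0$ and $(uv)^cv^{-\ell}$ if $\ell<0$, and each $\ell\equiv i-j$ occurs for exactly one $d$. So $\rho$ takes a basis of $R_{e_i-e_j}$ to a basis of $A^{(i-j)}$.

Let $\varepsilon_j\in\kk G$ be the primitive idempotent with $g\varepsilon_j=\zeta^j\varepsilon_j$. In $\Lambda$ we have $a\varepsilon_j=\varepsilon_{j+r}a$ for $a\in A^{(r)}$. Hence $\varepsilon_i\Lambda\varepsilon_j=A^{(i-j)}\varepsilon_j$, and $\Lambda$ is the matrix ring $(A^{(i-j)})_{i,j}$.
\end{proof}

\subsection{The charts}
Let $\chi=(-n,1,\dots,1)\in W$. For $0\leq k\leq n$, the word
\[
t_k=a_0^ka_1^{k-1}\cdots a_{k-1}\;\ab_{k+1}\ab_{k+2}^{\,2}\cdots\ab_n^{\,n-k}
\]
has weight $\chi$. (It is called $t_{n-k}$ in \cite{CS}.) For $1\leq k\leq n$, put $s_k=t_{k-1}t_k$. Then:
\begin{equation}\label{eq:letters}
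\begin{aligned}
&\text{the letters of $t_k$ are the $a_i$ with $i<k$ and the $\ab_i$ with $i>k$;}\\
&\text{the letters of $s_k$ are the $a_i$ with $i<k$ and the $\ab_i$ with $i\geq k$.}
\end{aligned}
\end{equation}
Let $\sU=\{t_0,s_1,t_1,\dots,s_n,t_n\}$. All our zigzags will be indexed by $\sU$, with $V_k$ attached to $t_k$ and $E_k$ to $s_k$. For $t\in\sU$, let $C_t=R[t^{-1}]_0$ be the part of weight zero. Finally, set
\[
\xi_k=a_0\cdots a_k\,\ab_{k+1}^{\,-1}\cdots\ab_n^{\,-1},\qquad
\eta_k=a_0^{-1}\cdots a_{k-1}^{-1}\,\ab_k\cdots\ab_n,\qquad\text{so that }\xi_k\eta_k\doteq z.
\]

\begin{lemma}\label{lem:charts}\mbox{}
\begin{enumerate}
\item The ring $C_{t_k}$ is a quantum plane on $\xi_k$ and $\eta_k$, and $C_{s_k}=C_{t_k}[\eta_k^{-1}]$.
\item For $t\in\sU$ and $w,w'\in W$, the $C_t$-module $R[t^{-1}]_w$ is free of rank one, and left multiplication identifies $R[t^{-1}]_{w'-w}$ with $\Hom_{C_t}(R[t^{-1}]_w,R[t^{-1}]_{w'})$.
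\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:normal}(2) with $d\in\ZZ\one$. It shows that $C_{t_k}$ has a basis consisting of the $z^c\xi_k^m$ and $z^c\eta_k^{m+1}$ with $c,m\geq0$. Up to scalars, these are the $\xi_k^b\eta_k^c$ with $b,c\geq0$. Likewise $C_{s_k}$ has basis $z^c\eta_k^m$, with $c\geq0$ and $m\in\ZZ$.

(2) Let $t$ be $t_k$ or $s_k$, and choose $d$ of weight $w$ with $d_k=0$. Then $\prod_{i<k}a_i^{d_i}\prod_{i>k}\ab_i^{\,-d_i}$ is a unit of $R[t^{-1}]$ of weight $w$. Both claims follow.
\end{proof}

The next result is our first use of cancellation.

\begin{proposition}\label{prop:exact}
Let $w\in W$. Suppose that $w=e_i-e_j$ for some $i,j$, or that $w_1,\dots,w_n\geq0$. Then the sequence
\[
0\to R_w\to\bigoplus_{k=0}^nR[t_k^{-1}]_w\xrightarrow{\ \delta\ }\bigoplus_{k=1}^nR[s_k^{-1}]_w\to0
\]
is exact.
\end{proposition}

\begin{proof}
We may work in a single multidegree $d$ of weight $w$. There is an index $p$ such that
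\[
d_k\geq0\ \text{ for }k<p\qquad\text{and}\qquad d_k\leq0\ \text{ for }k>p.
\]
Indeed, in the first case $p=n$ or $p=0$ will do by Lemma~\ref{lem:signs}, and in the second case $d_0\geq\dots\geq d_n$. By Lemma~\ref{lem:normal} and \eqref{eq:letters},
\[
R[t_{k-1}^{-1}]^d=R[s_k^{-1}]^d\ \text{ if }d_{k-1}\geq0,\qquad
R[t_k^{-1}]^d=R[s_k^{-1}]^d\ \text{ if }d_k\leq0,\qquad
R[t_p^{-1}]^d=R^d.
\]
So the zigzag collapses onto $R[t_p^{-1}]^d=R^d$, and Lemma~\ref{lem:cancel} applies.
\end{proof}

\section{The geometric resolution}\label{GEOM}

\subsection{The ring \texorpdfstring{$T$}{T}}
As in \cite[Section 5]{CS}, define
\[
T=\bigoplus_{m\geq0}T_m,\qquad T_m=R_{m\chi}.
\]
We identify $T_0$ with $B$ using Proposition~\ref{prop:Lambda}.

\begin{lemma}\label{lem:gens}
The algebra $T$ is generated by $x,y,z\in T_0$ and $t_0,\dots,t_n\in T_1$. In particular, $T$ and $B$ are noetherian.
\end{lemma}

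\begin{proof}
Let $d$ have weight $m\chi$. If $m=0$, then $a^{[d]}$ is a power of $x$ or of $y$. If $m\geq1$, then $d_0>\dots>d_n$. Let $k$ be least with $d_k\leq0$, or $k=n$ if there is no such index. Then $d_i\geq k-i$ for $i<k$ and $d_i\leq k-i$ for $i>k$. Hence $a^{[d]}\doteq t_kr$ for a word $r\in T_{m-1}$, and we conclude by induction and Lemma~\ref{lem:normal}(1).
\end{proof}

\subsection{Localising \texorpdfstring{$T$}{T}-modules}
For any word $t\in T$ of positive degree, clearing denominators gives
\begin{equation}\label{eq:Tloc}
T[t^{-1}]=\bigoplus_{m\in\ZZ}R[t^{-1}]_{m\chi}.
\end{equation}
In particular, a word in $T$ is a unit of $T[t^{-1}]$ as soon as its letters are units of $R[t^{-1}]$.

Let $t\in\sU$. Since $T[t^{-1}]$ has a unit of degree one, $N\mapsto N_0$ is an equivalence from $\rGr T[t^{-1}]$ to $\rMod C_t$. Inverting $t$ is exact and kills torsion modules, so we obtain exact functors of $\sF=\pi M$ by setting
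\[
\sF_t=M[t^{-1}]_0\in\rMod C_t,\qquad \sF[t^{-1}]=\pi(M[t^{-1}])\in\rQgr T .
\]

\begin{lemma}\label{lem:local}
Let $\sF,\sG\in\rQgr T$.
\begin{enumerate}
\item If $\sF_{t_k}=0$ for all $k$, then $\sF=0$. Hence exactness of complexes and equality of subobjects may be tested on the charts $t_0,\dots,t_n$, and $\sF$ is noetherian if every $\sF_{t_k}$ is.
\item For $t\in\sU$ and $i\geq0$, there is a natural isomorphism $\Ext^i(\sF,\sG[t^{-1}])\cong\Ext^i_{C_t}(\sF_t,\sG_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sF=\pi M$.

(1) The hypothesis gives $M[t_k^{-1}]=0$ for all $k$, so any given element of $M$ is killed by $t_0^r,\dots,t_n^r$ for some $r$. By Lemma~\ref{lem:gens}, $T_+^{(n+1)r}\subseteq\sum_kt_k^rT$. Thus $M$ is torsion. The other claims follow because the finitely many functors $\sF\mapsto\sF_{t_k}$ are exact.

(2) Let $N\in\rGr T[t^{-1}]$. Then $\tau N=0$, and every term of the limit \eqref{eq:hom} equals $\Hom_{\rGr T[t^{-1}]}(M[t^{-1}],N)$. So the exact functor $N\mapsto\pi N$ is right adjoint to the exact functor $\pi M\mapsto M[t^{-1}]$. It therefore preserves injective resolutions, and the adjunction extends to $\Ext$ groups.
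\end{proof}

\subsection{Finite homological dimension}
We now use cancellation for the second time.

\begin{theorem}\label{thm:MV}
For all $\sF,\sG\in\rQgr T$ there is a long exact sequence
\[
\cdots\to\Ext^i(\sF,\sG)\to\bigoplus_{k=0}^n\Ext^i_{C_{t_k}}(\sF_{t_k},\sG_{t_k})\xrightarrow{\ \delta\ }\bigoplus_{k=1}^n\Ext^i_{C_{s_k}}(\sF_{s_k},\sG_{s_k})\to\Ext^{i+1}(\sF,\sG)\to\cdots.
\]
In particular, $\Ext^i(\sF,\sG)=0$ for $i\geq4$.
\end{theorem}

\begin{proof}
We claim that the complex of localisation maps
\begin{equation}\label{eq:cech}
0\to\sG\to\bigoplus_{k=0}^n\sG[t_k^{-1}]\xrightarrow{\ \delta\ }\bigoplus_{k=1}^n\sG[s_k^{-1}]\to0
\end{equation}
is exact. Write $\sG=\pi N$ and pass to the chart $t_p$. The zigzag becomes
\[
V_k=N[(t_pt_k)^{-1}]_0,\qquad E_k=N[(t_pt_{k-1}t_k)^{-1}]_0 .
\]
If $j$ lies weakly between $p$ and $l$, then every letter of $t_j$ occurs in $t_pt_l$ by \eqref{eq:letters}, so $t_j$ is a unit of $T[(t_pt_l)^{-1}]$. Taking $(j,l)=(k,k-1)$ for $k\leq p$, and $(j,l)=(k-1,k)$ for $k>p$, we see that the zigzag collapses onto $V_p=\sG_{t_p}$. The claim now follows from Lemmata~\ref{lem:cancel} and~\ref{lem:local}(1).

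To obtain the long exact sequence, apply $\Ext^*(\sF,-)$ to \eqref{eq:cech} and use Lemma~\ref{lem:local}(2). The last assertion holds because each $C_t$ has global dimension at most $2$, by Lemma~\ref{lem:charts}(1).
\end{proof}

\subsection{Away from the singularity}
The functors $\phi^*$ and $\phi_*$ of the introduction are adjoint: the natural map $\Hom(\phi^*N,\sF)\to\Hom_B(N,\phi_*\sF)$ is bijective for free $N$, and hence for all $N$ by taking a presentation.

Let $f\in\{x,y,z\}$. Restriction of scalars $\rGr T[f^{-1}]\to\rGr T$ is fully faithful, and both it and its left adjoint are exact and preserve torsion. Thus $\rQgr T[f^{-1}]$ is a full subcategory of $\rQgr T$, just as $\rMod B[f^{-1}]$ is one of $\rMod B$.

\begin{proposition}\label{prop:away}
The functors $\phi^*$ and $\phi_*$ induce mutually inverse equivalences between $\rMod B[f^{-1}]$ and $\rQgr T[f^{-1}]$.
\end{proposition}

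\begin{proof}
Let $t=t_n$ if $f=x$, and $t=t_0$ otherwise. The letters of $t$ are units of $R[f^{-1}]$. By \eqref{eq:Tloc}, $t$ is a unit of each $T[(ft_k)^{-1}]$, and $T[(ft)^{-1}]_0=R[f^{-1}]_0=B[f^{-1}]$.

Let $\sF\in\rQgr T[f^{-1}]$. By the above, $\sF\to\sF[t^{-1}]$ is an isomorphism on every chart, and so is an isomorphism. Lemma~\ref{lem:local}(2) gives $\phi_*\sF=\sF_t$, which is a $B[f^{-1}]$-module. Since $\sF\cong\sF[t^{-1}]$ is recovered functorially from the $C_t$-module $\sF_t$, the functor $\phi_*$ reflects isomorphisms on $\rQgr T[f^{-1}]$.

If $N\in\rMod B[f^{-1}]$, then $N\otimes_BT=N\otimes_{B[f^{-1}]}T[f^{-1}]$ is a $T[f^{-1}]$-module, and
\[
\phi_*\phi^*N=(\phi^*N)_t=N\otimes_{B[f^{-1}]}T[(ft)^{-1}]_0=N.
\]
So the unit of the restricted adjunction is invertible. As $\phi_*$ reflects isomorphisms, the triangle identity shows that the counit is invertible too.
\end{proof}

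\section{The derived equivalence}\label{DERIVED}

\subsection{The tilting object}
For $w\in W$, define
\[
\sO(w)=\pi\Big(\bigoplus_{m\in\ZZ}R_{w+m\chi}\Big),
\]
with $R_{w+m\chi}$ in degree $m$. Then $\sO\coloneqq\sO(0)\cong\pi T$, since the underlying modules agree in degrees $\geq0$, and $\sO(w)\langle m\rangle=\sO(w+m\chi)$. For $t\in\sU$ we have $\sO(w)_t=R[t^{-1}]_w$, which is free of rank one over $C_t$. In particular $\sO(w)$ is noetherian. Left multiplication by an element of $R_{w'-w}$ is a morphism $\sO(w)\to\sO(w')$.

\begin{lemma}\label{lem:linebundles}
Let $w,w'\in W$ and $\sG\in\rQgr T$.
\begin{enumerate}
\item The groups $\Hom(\sO(w),\sG)$ and $\Ext^1(\sO(w),\sG)$ are the kernel and cokernel of the differential of the zigzag $\big(\Hom_{C_t}(\sO(w)_t,\sG_t)\big)_{t\in\sU}$. The higher $\Ext$ groups vanish. For $\sG=\sO(w')$, this zigzag is $\big(R[t^{-1}]_{w'-w}\big)_{t\in\sU}$.
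\item If $w'-w$ satisfies the hypothesis of Proposition~\ref{prop:exact}, then $\Hom(\sO(w),\sO(w'))=R_{w'-w}$ and $\Ext^i(\sO(w),\sO(w'))=0$ for $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Theorem~\ref{thm:MV} combined with Lemma~\ref{lem:charts}(2). Part (2) then follows from Proposition~\ref{prop:exact}.
\end{proof}

Put $\omega_i=e_i-e_0$, so that $\omega_0=0$ and $\omega_1+\dots+\omega_n=\chi$, and let
\[
\sM=\bigoplus_{i=0}^n\sO(\omega_i).
\]

\begin{proposition}\label{prop:End}
We have $\End(\sM)\cong\Lambda$, and $\Ext^i(\sM,\sM)=0$ for $i\geq1$.
\end{proposition}

\begin{proof}
Since $\omega_i-\omega_j=e_i-e_j$, Lemma~\ref{lem:linebundles}(2) gives the vanishing and identifies $\End(\sM)$ with the matrix ring $(R_{e_i-e_j})_{i,j}$. This is $\Lambda$ by Proposition~\ref{prop:Lambda}.
\end{proof}

\subsection{Generation and the proof of the equivalence}
If $M$ is a finitely generated graded $T$-module, then by Lemma~\ref{lem:gens} the module $M_{\geq m}$ is generated by finitely many elements of $M_m$ once $m$ is large. Therefore:
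\begin{equation}\label{eq:ample}
\text{each $\sF\in\rqgr T$ is a quotient of a finite sum of copies of $\sO(-m\chi)$, for all $m\gg0$.}
\end{equation}

\begin{proposition}\label{prop:generate}
We have $\thick(\sM)=D^b(\rqgr T)$.
\end{proposition}

\begin{proof}
Let $1\leq i\leq j\leq n$. The words $h=a_0\cdots a_{i-1}$ and $\hb=\ab_j\cdots\ab_n$ have weights $\omega_i$ and $\omega_j$, and $\hb h=\lambda h\hb$ for some $\lambda\in\kk^\times$. For each $w\in W$ we obtain a complex
\begin{equation}\label{eq:koszul}
0\to\sO(w)\xrightarrow{\begin{psmallmatrix}h\\ \hb\end{psmallmatrix}}\sO(w+\omega_i)\oplus\sO(w+\omega_j)\xrightarrow{\begin{psmallmatrix}\hb&-\lambda h\end{psmallmatrix}}\sO(w+\omega_i+\omega_j)\to0 .
\end{equation}
In $R[t_k^{-1}]$, the word $h$ is a unit if $k\geq i$, and $\hb$ is a unit if $k<j$. One of these holds for every $k$, so \eqref{eq:koszul} is split exact on every chart, and hence exact.

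We show by induction on $r$ that $\sO(-\omega_{i_1}-\dots-\omega_{i_r})\in\thick(\sM)$ whenever $1\leq i_1\leq\dots\leq i_r\leq n$. The case $r=0$ is clear. For $r=1$, take $j=i$ and $w=-\omega_i$ in \eqref{eq:koszul}, which gives
\begin{equation}\label{eq:euler}
0\to\sO(-\omega_i)\to\sO^{\oplus2}\to\sO(\omega_i)\to0.
\end{equation}
For $r\geq2$, take $(i,j)=(i_1,i_2)$ and $w=-\omega_{i_1}-\dots-\omega_{i_r}$; the other terms of \eqref{eq:koszul} lie in $\thick(\sM)$ by induction. In particular, $\sO(-m\chi)\in\thick(\sM)$ for all $m\geq0$.

Now let $\sF\in\rqgr T$. By \eqref{eq:ample} there is an exact sequence
\[
0\to\sK\to\sP_3\to\sP_2\to\sP_1\to\sP_0\to\sF\to0
\]
in $\rqgr T$ with each $\sP_i\in\thick(\sM)$. It yields a triangle $\sK[3]\to\sP_\bullet\to\sF\to\sK[4]$, whose last map is zero by Theorem~\ref{thm:MV}. So $\sF$ is a summand of $\sP_\bullet$ and lies in $\thick(\sM)$. Such objects $\sF$ generate $D^b(\rqgr T)$ as a triangulated category.
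\end{proof}

Propositions~\ref{prop:End} and~\ref{prop:generate} say that $\sM$ is a tilting object.

\begin{theorem}\label{thm:tilting}
The functor $\Theta=\RHom(\sM,-)$ gives a triangle equivalence $D^b(\rqgr T)\to D^b(\rmod\Lambda)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:MV}, $\Theta$ is a triangle functor $D^b(\rQgr T)\to D^b(\rMod\Lambda)$. By Proposition~\ref{prop:End}, $\Theta\sM=\Lambda$, and the maps
\[
\Hom(X,Y[i])\to\Hom(\Theta X,\Theta Y[i])\qquad(i\in\ZZ)
\]
are bijective for $X=Y=\sM$. In each variable separately, this property passes to shifts, cones and summands. So $\Theta$ is fully faithful on $\thick(\sM)=D^b(\rqgr T)$, and maps it into $\thick(\Lambda)\subseteq D^b(\rmod\Lambda)$.

The essential image is thus a triangulated subcategory of $D^b(\rmod\Lambda)$. A finitely generated projective $\Lambda$-module has the form $e\Lambda^{r}$ for an idempotent $e\in M_r(\Lambda)=\End(\sM^{\oplus r})$, and then it equals $\Theta(\im e)$. Since $\Lambda$ is noetherian of finite global dimension, these modules generate $D^b(\rmod\Lambda)$ as a triangulated category. Hence $\Theta$ is essentially surjective.
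\end{proof}

\begin{remark}
This is the same equivalence as in \cite{CS}. For $1\leq i\leq n$, left multiplication by $a_i\cdots a_n$ embeds $\sO(\omega_i)$ in $\sO$, and by \eqref{eq:euler} the image is $\pi(xT+z^{n+1-i}T)$. This is the summand called $\sM^{(n+1-i)}$ in \cite[Section 8]{CS}.
\end{remark}

\subsection{Properness}
Write $H^i(\sF)=\Ext^i(\sO,\sF)$ for the derived functors of $\phi_*$. Part (1) of the next result completes the proof of Theorem~\ref{ithm:resolution}.

\begin{corollary}\label{cor:proper}
Let $\sF,\sG\in\rqgr T$.
\begin{enumerate}
\item Every $H^i(\sF)$ is a finitely generated $B$-module.
\item For $m\gg0$ and all $i\geq1$ we have $\Ext^i(\sM,\sF\langle m\rangle)=0$, and in particular $H^i(\sF\langle m\rangle)=0$.
\item We have $\Ext^i(\sF,\sG)=0$ for $i\geq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) As $B$ is noetherian, the objects $X\in D^b(\rqgr T)$ for which every $\Hom(\sO,X[i])$ is finitely generated over $B$ form a thick subcategory. It contains $\sM$, because the only nonzero such group is $\Hom(\sO,\sM)=\bigoplus_jR_{\omega_j}\cong A$, which is generated over $B$ by the $u^bv^c$ with $b,c\leq n$. Now apply Proposition~\ref{prop:generate}.

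(2) By Lemma~\ref{lem:linebundles}(1), only $i=1$ matters, and $\Ext^1(\sM,-)$ is right exact. By \eqref{eq:ample} we may therefore assume that $\sF=\sO(-m_0\chi)$. For $m>m_0$, the coordinates $1,\dots,n$ of each $(m-m_0)\chi-\omega_j$ are non-negative, so Lemma~\ref{lem:linebundles}(2) applies.

(3) By Theorem~\ref{thm:MV}, only $i=3$ matters, and $\Ext^3(\sF,-)$ is right exact. By \eqref{eq:ample} it suffices to treat $\sG=\sO(-m\chi)$ for $m\gg0$. By (2) and Proposition~\ref{prop:End}, the complexes $\Theta(\sF\langle m\rangle)$ and $\Theta\sO$ are then modules, so
\[
\Ext^3(\sF,\sG)\cong\Ext^3(\sF\langle m\rangle,\sO)\cong\Ext^3_\Lambda(\Theta(\sF\langle m\rangle),\Theta\sO)=0.\qedhere
\]
\end{proof}

\section{Intersection theory}\label{INT}

For $1\leq k\leq n$, let $\mathfrak l_k$ be the ideal of $T$ generated by $x,y,z$ and the $t_j$ with $j\neq k-1,k$. The objects $L_k=\pi(T/\mathfrak l_k)$ are the exceptional lines of \cite[Section 9]{CS}, listed in the opposite order. The intersection product used there is
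\[
\sF\cdot\sG=\sum_{i\geq0}(-1)^{i+1}\dim\Ext^i(\sF,\sG).
\]
We compute it by resolving $L_k$. Let $\sigma_k=a_{k-1}^{-1}a_k=\ab_{k-1}\ab_k^{\,-1}\in D$, an element of weight $\beta_k=e_{k-1}-2e_k+e_{k+1}$.

\begin{lemma}\label{lem:resolve}
Left multiplication by $\sigma_k$ gives an exact sequence $0\to\sO(-\beta_k)\to\sO\to L_k\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:letters}, $\sigma_k$ lies in every $R[t_p^{-1}]$. It is a unit there if $p\neq k-1,k$, a unit multiple of $\eta_{k-1}$ if $p=k-1$, and a unit multiple of $\xi_k$ if $p=k$. By Lemma~\ref{lem:linebundles}(1) it defines a morphism $\sO(-\beta_k)\to\sO$. On the chart $t_p$ this is injective, with image generated by $1$, $\eta_{k-1}$ or $\xi_k$, respectively.

It remains to compare this image with $(\pi\mathfrak l_k)_{t_p}$, which is generated by $x,y,z$ and the $t_jt_p^{-1}$ with $j\neq k-1,k$. For $p\neq k-1,k$ this is the unit ideal. For the other two charts, note that
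\[
x=\xi_n,\quad y=\eta_0,\quad t_{j+1}\doteq\xi_jt_j,\quad t_{j-1}\doteq\eta_jt_j,\quad \xi_{j+1}\doteq z\xi_j,\quad\eta_{j-1}\doteq z\eta_j .
\]
Let $p=k$. The ideal $\xi_kC_{t_k}$ contains $z$, the $\xi_j$ with $j\geq k$ and the $\eta_j$ with $j<k$. So it contains $x$ and $y$, as well as $t_jt_k^{-1}\doteq\xi_k\cdots\xi_{j-1}$ for $j>k$ and $t_jt_k^{-1}\doteq\eta_{j+1}\cdots\eta_k$ for $j\leq k-2$. Conversely, $\xi_k\doteq t_{k+1}t_k^{-1}$ if $k<n$, and $\xi_n=x$. For $p=k-1$ the argument is the same, with the roles of $\xi$ and $\eta$ exchanged.
\end{proof}

\begin{lemma}\label{lem:degree}
For $w\in W$, the spaces $\Hom(\sO(-w),L_k)$ and $\Ext^1(\sO(-w),L_k)$ have dimensions $\max(w_k+1,0)$ and $\max(-w_k-1,0)$, respectively.
\end{lemma}

\begin{proof}
By Lemmata~\ref{lem:linebundles}(1) and~\ref{lem:resolve}, they are the kernel and cokernel of the differential of the zigzag with terms $(R[t^{-1}]/\sigma_kR[t^{-1}])_w$. Only $t=t_{k-1},s_k,t_k$ contribute, and in these rings $\sigma_k$ is a unit multiple of $\ab_{k-1}$, $z$ and $a_k$, respectively. Fix $d$ of weight $w$. By Lemma~\ref{lem:normal}(2), in multidegree $d$ the middle term is $\kk$. The left term is $\kk$ if $d_{k-1}\geq0$, the right term is $\kk$ if $d_k\leq0$, and otherwise they are zero. A nonzero outer term maps onto the middle one, as in the proof of Proposition~\ref{prop:exact}.

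So $d$ contributes one dimension to the kernel if $d_k\leq0\leq d_{k-1}$, one to the cokernel if $d_{k-1}<0<d_k$, and nothing otherwise. Finally, $d_{k-1}=d_k+w_k$, and $d_k$ takes each integer value exactly once.
\end{proof}

\begin{theorem}\label{thm:int}
{\rm(\cite[Section 9]{CS})} For $1\leq j,k\leq n$, the space $\bigoplus_i\Ext^i(L_j,L_k)$ is finite-dimensional, and
\[
L_j\cdot L_k=\begin{cases}-2&\text{if }j=k,\\ \phantom{-}1&\text{if }|j-k|=1,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Apply $\Ext^*(-,L_k)$ to the resolution of $L_j$ in Lemma~\ref{lem:resolve}. Lemma~\ref{lem:degree} gives the finiteness, and shows that $\sO(-w)\cdot L_k=-w_k-1$. Hence $L_j\cdot L_k=\sO\cdot L_k-\sO(-\beta_j)\cdot L_k$ is the $k$th coordinate of $\beta_j$.
\end{proof}

\begin{remark}
The same long exact sequence gives $\Ext^2(L_k,L_k)\cong\Ext^1(\sO(-\beta_k),L_k)\cong\kk$. Together with Corollary~\ref{cor:proper}(3), this shows that $\rqgr T$ has homological dimension exactly $2$.
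\end{remark}

\end{document}
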